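# Earth-skimming Ultra-high Energy Tau Neutrinos: mountain-valley dimensions with a proven efficiency, and a limit for any relief

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines analytically how well a mountain-valley site can perform as a detector of tau neutrinos between $10^{16}$ and $10^{20}$ eV. Single neutrino conversions are counted along a line of flight, and the efficiency of the array is assumed not to decrease with energy.

First, the event rate is expressed through the point at which the tau lepton would decay in unlimited rock. This gives a ceiling that no relief can exceed. With the continuous energy losses used by Boussaha and Bitam, a 30 km mountain reaches at least 70% of the ceiling for every energy, array and valley width. No width can guarantee 72%, and the 5 to 10 km they recommend guarantee less than 2.3%. When the losses fluctuate in an arbitrary way, a 60 km mountain still guarantees 46%.

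Second, a sharp bound on the density of decays in the valley is proved from the mean energy loss alone. It shows that the rate at any site grows at most logarithmically with the length over which the array triggers. Finally, the valley should end at the far edge of the trigger range rather than at the shower maximum.

## Introduction

An ultra-high energy tau neutrino can convert in rock into a tau lepton, which escapes and starts an air shower [1, 2, 3]. Observing this shower across a valley is the principle of TAMBO [4, 5]. Boussaha and Bitam [6] simulated such a site and recommended a mountain of 5 to 10 km followed by a valley of 9 km.

The closest analytic optimization is that of Hou and Huang [7]. They found the width that maximizes the number of emerging leptons when energy losses are neglected. Continuous losses were treated analytically in [2, 3, 8], and their fluctuations numerically in [8, 9, 10]. Site geometries have been compared by simulating selected configurations for a given detector [11, 12, 13].

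Fluctuating losses have recently been treated analytically for muons, by an expansion in the fractional loss [14] and for scale-invariant losses [15]. Reference [15] also bounds transport coefficients over all loss spectra with given moments. In those problems, decay does not compete with energy loss.

To my knowledge, no earlier study bounds the tau shower rate over all reliefs and all loss laws, or proves that one site is close to the best possible. Both are done here. The starting point is related to charged-particle equilibrium in dosimetry [16], and the main tool is Dynkin's formula [17]. No simulation is used: all numbers are evaluations of the formulas below.

## 1 Description of the experiment

A neutrino of energy $E_\nu$ crosses a length $L$ of rock of density $\rho=2.65\ \mathrm{g\,cm^{-3}}$, then a valley of width $W$, and reaches the array. As in [6]:

- the propagation is one-dimensional;
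- the tau undergoes radiative losses in the rock and none in the air;
- only taus produced in the first interaction of the neutrino are counted.

The tau energy is measured by its decay length,

$$\ell=49\ \mathrm{km}\times E_\tau/(10^{18}\ \mathrm{eV}).$$

The array is described by the probability $\varepsilon(\ell,r)$ of recording a decay that occurs in the valley at a distance $r$ from it. This function contains the branching ratios, the shower development and the trigger. The array is called *monotone* if $\varepsilon$ does not decrease with $\ell$ at fixed $r$.

A *relief* is any arrangement of matter upstream of the valley, with the composition of the rock and a density at most $\rho$. It may contain any number of ridges and gaps. The *yield* $Y$ is the number of recorded events per incident neutrino.

## 2 Aims of study

The first aim is to find one mountain width whose yield is provably close to that of the best relief, whatever the spectrum and the array. The second is to bound the yield of every site, and to find the valley width that makes the best use of a given array.

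## 3 Analytic description of the propagation inside the mountain and valley

### 3.1 Inside the mountain: the decay point of the tau lepton

Let $\kappa=N_A\rho\,\sigma_{CC}$ and $\lambda=1/[N_A\rho(\sigma_{CC}+\sigma_{NC})]$. Numerical values use the inputs of [6]:

$$\sigma_{CC}=2.4\,\sigma_{NC}=6.04\times10^{-36}\,(E_\nu/\mathrm{GeV})^{0.358}\ \mathrm{cm^2},\qquad E_\tau^i=0.8E_\nu .$$

At $10^{20}$ eV, $\lambda=84.47$ km and the initial decay length is $\ell_0=3920$ km. The general inequalities below hold for each $\ell_0$, so they may be averaged over any inelasticity distribution.

Let $\ell_z$ be the decay length after a path $z$ in rock. Collisions removing a fraction $v$ of the energy occur at a rate $\Gamma(\ell,dv)$ per unit length. A continuous fractional loss $b_c(\ell)\ge0$ may be added. The mean rate of change of a function $F(\ell)$ is then

$$\mathcal GF=-b_c\,\ell F'+\int\big[F((1-v)\ell)-F(\ell)\big]\,\Gamma(\ell,dv).\tag{1}$$

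The mean fractional loss $b(\ell)=b_c+\int v\,\Gamma(\ell,dv)$ is assumed bounded for $\ell\le\ell_0$. Nothing else is assumed about $\Gamma$.

The parametrization of [8] used in [6] is $\beta=[1.2+0.16\ln(E_\tau/10^{19}\,\mathrm{eV})]\times10^{-6}\ \mathrm{cm^2g^{-1}}$. It corresponds to

$$\bar b(\ell)=\rho\beta=b_1\ln(\ell/\ell_c),\qquad b_1=0.0424\ \mathrm{km^{-1}},\quad \ell_c=0.2710\ \mathrm{km},\tag{2}$$

with $\bar b$ set to zero below $\ell_c$.

Now let the tau travel in unlimited rock, and call $T$ the distance at which it decays. Put $H(z)=\int_0^z dz'/\ell_{z'}$. For a given history of losses, the decay occurs in $dz$ with probability $e^{-H(z)}dz/\ell_z$. Hence, for any function $g$,

$$\langle g(T,\ell_T)\rangle=\int_0^\infty\Big\langle \frac{e^{-H(z)}}{\ell_z}\,g(z,\ell_z)\Big\rangle\,dz.\tag{3}$$

The survival probability is $S(z)=\langle e^{-H(z)}\rangle$. The notation $\langle X;A\rangle$ means the average of $X$ multiplied by the indicator of the event $A$.

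### 3.2 In the valley: the yield and its ceiling

A tau is produced at a distance $z$ from the exit face with probability $\kappa\,a(z)\,dz$, where

$$a(z)=e^{-(L-z)/\lambda}\quad(z\le L),\qquad a(z)=0\quad(z>L).$$

It emerges with probability $e^{-H(z)}$. It then decays at a distance $x$ from the face with probability $e^{-x/\ell_z}dx/\ell_z$. The factor $e^{-H(z)}/\ell_z$ is the one that appears in (3). The number of decays per unit length of valley is therefore $\kappa D_L(x)$, with

$$D_L(x)=\big\langle a(T)\,e^{-x/\ell_T}\big\rangle.\tag{4}$$

In the same way, the yield is

$$Y(L,W)=\kappa\,\langle a(T)\,w(\ell_T)\rangle,\qquad w(\ell)=\int_0^W e^{-x/\ell}\,\varepsilon(\ell,W-x)\,dx.\tag{5}$$

For a monotone array, $w$ is non-decreasing.

For an arbitrary relief, let $\rho z$ be the column depth between the production point and the valley. The production probability is at most $\kappa\,dz$. The law of the losses depends only on column depth, so it is unchanged. Each element $dz$ occupies a geometrical length of at least $dz$, so the survival probability for each loss history is at most $e^{-H(z)}$. Thus **every relief satisfies**

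$$Y\le Y_c(W)=\kappa\,\langle w(\ell_T)\rangle.\tag{6}$$

The quantity $Y_c$ will be called the *ceiling*. The *guaranteed fraction* $G(L)$ is the infimum of $Y(L,W)/Y_c(W)$ over all monotone arrays and valley widths with $Y_c>0$. A mountain of width $L$ thus gives at least $G(L)$ times the yield of any other relief, with the same array and valley.

## 4 The balance equation

Dynkin's formula [17], with decay acting as a removal rate $1/\ell$, states that for $F(z,\ell)$ with bounded continuous first derivatives

$$\frac{d}{dz}\big\langle e^{-H}F(z,\ell_z)\big\rangle=\Big\langle e^{-H}\Big(\partial_zF+\mathcal GF-\frac F\ell\Big)\Big\rangle.\tag{7}$$

If $F$ does not depend on $z$, integrate from $0$ to $\infty$, using $e^{-H(z)}\le e^{-z/\ell_0}$ and (3). This gives the sum rule

$$F(\ell_0)=\big\langle (F-\ell\,\mathcal GF)(\ell_T)\big\rangle.\tag{8}$$

Suitable choices of $F$ will give bounds without solving the transport equation.

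## 5 Results and discussions

### 5.1 Tau lepton production: the best mountain for continuous losses

For continuous losses with $b(\ell_0)>0$, the guaranteed fraction is exactly

$$G(L)=\min\{e^{-L/\lambda},\,D_L(0)\}.\tag{9}$$

It has a unique maximum, at the width $L_*$ defined by

$$\langle e^{T/\lambda};\,T\le L_*\rangle=1.\tag{10}$$

The same width maximizes the number of emerging taus. In the limit of no losses, (10) reduces to the formula of [7].

*Proof of (9).* Here $\ell_T$ is a decreasing function of $T$, so $w(\ell_T)$ is a non-increasing function of $T$. It is therefore a positive superposition of indicators of the events $T\le t$, with $0<t\le\infty$. Consequently $Y/Y_c$ is a weighted average of the conditional means $A(t)=\langle a(T)\mid T\le t\rangle$.

Since $a$ increases on $[0,L]$, $A$ increases there, starting from $e^{-L/\lambda}$. Since $a$ vanishes beyond $L$, $A$ then decreases to $D_L(0)$. This proves that $G$ is at least the minimum in (9).

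The first value is approached by an array whose threshold is just below the initial tau energy. The second is approached by an array that records all decays in a thin layer next to the exit face. ∎

*Proof of (10).* The number of emerging taus is $N(L)=\kappa\int_0^LaS\,dz$. Differentiation and an integration by parts give

$$\frac{N'(L)}{\kappa}=S(L)-\frac1\lambda\int_0^LaS\,dz=e^{-L/\lambda}-D_L(0)=e^{-L/\lambda}\big[1-\langle e^{T/\lambda};T\le L\rangle\big].\tag{11}$$

The last bracket decreases strictly from 1 to a negative limit, so it has a single zero $L_*$.

For $L\ge L_*$, $G=e^{-L/\lambda}$, which decreases. For $L<L_*$, $G=D_L(0)$. Since $\ell_z\ge\ell_L$ for $z\le L$, and $N'>0$,

$$D_L(0)=\int_0^L\frac{aS}{\ell_z}\,dz\le\frac1{\ell_L}\int_0^LaS\,dz<\frac{\lambda S(L)}{\ell_L}.$$

Hence $dD_L(0)/dL=S(L)/\ell_L-D_L(0)/\lambda>0$, and $G$ increases up to $L_*$. ∎

For the loss rate (2), the variable $s=\ln(\ell/\ell_c)$ obeys $ds/dz=-b_1s$. Therefore

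$$s_z=s_0e^{-b_1z},\qquad S(z)=\exp\{-K[\mathrm E_1(s_z)-\mathrm E_1(s_0)]\},\qquad K=\frac1{b_1\ell_c}=87.03,\tag{12}$$

where $\mathrm E_1(s)=\int_s^\infty e^{-t}dt/t$. Table 1 evaluates these expressions.

| $z$ (km) | 0 | 10 | 15 | 20 | 25 | 28 | 30 |
|---|---|---|---|---|---|---|---|
| $s_z$ | 9.579 | 6.269 | 5.071 | 4.103 | 3.319 | 2.922 | 2.685 |
| $\ell_z$ (km) | 3920 | 143 | 43.2 | 16.4 | 7.49 | 5.04 | 3.97 |
| $10^3\,\mathrm E_1(s_z)$ | 0.0066 | 0.2647 | 1.056 | 3.338 | 8.731 | 14.41 | 19.56 |
| $S(z)$ | 1 | 0.9778 | 0.9127 | 0.7483 | 0.4680 | 0.2856 | 0.1823 |
| $a(z)$ for $L=30$ km | 0.701 | 0.789 | 0.837 | 0.888 | 0.943 | 0.977 | 1 |

*Table 1: Propagation of the tau for $E_\nu=10^{20}$ eV.*

**Optimal width.** At $L=28$ km,

$$D_{28}(0)\le1-S(28)<0.715<e^{-28/\lambda}=0.718.$$

At $L=30$ km, divide the range of $T$ at 0, 10, 15, 20, 25 and 30 km. Replace $a$ by its smallest value on each interval:

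$$D_{30}(0)\ge0.0155+0.0513+0.1376+0.2489+0.2692>0.72>e^{-30/\lambda}=0.701.\tag{13}$$

By (9) and (11), at $10^{20}$ eV,

$$\boxed{28\ \mathrm{km}<L_*<30\ \mathrm{km},\qquad G(30\ \mathrm{km})>0.70,\qquad \max_LG(L)<0.72.}\tag{14}$$

For any $L\le10$ km, in contrast, $G(L)\le1-S(10)<0.0223$.

**Lower energies.** By (11), the condition $L\ge L_*$ is equivalent to

$$\int_0^L a(z)\,\frac{S(z)}{S(L)}\,dz\ge\lambda .$$

The ratio $S(z)/S(L)=\exp\int_z^Ldz'/\ell_{z'}$ grows when $\ell_0$ is lowered, so the condition persists at fixed $\lambda$. Increasing $\lambda$ afterwards only increases $a$, and hence $Y/Y_c$. The 70% guarantee therefore holds at every lower energy, and for every spectrum between $10^{16}$ and $10^{20}$ eV.

**Gain in the same valley.** Take the 9 km valley of [6] and $E_\nu=10^{20}$ eV. Keep the first four terms of (13), which contain only taus above $1.5\times10^{17}$ eV. Multiply each by the smallest value of $e^{-9\,\mathrm{km}/\ell}$ on its interval. For all $x\le9$ km,

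$$D_{30}(x)\ge0.0145+0.0416+0.0794+0.0747>0.21,$$

whereas $D_L(x)<0.0223$ for $L\le10$ km. The 30 km mountain thus gives **more than nine times as many decays at every point of the valley**.

The reason is that the mountain must slow the tau as well as produce it. Even at $10^{19}$ eV, (12) gives $\ell\ge31.7$ km behind 10 km of rock. Fewer than 28% of these taus decay within the next 10 km. The complete decay reported at this energy in [6] is therefore not compatible with the loss rate (2).

### 5.2 Tau lepton production with arbitrary fluctuations

Let the loss law now be arbitrary. Suppose that a continuously differentiable function $\varphi\ge0$ satisfies

$$\varphi(0)=0,\qquad \varphi'(z)\le b(\ell)\,\varphi(z)+\ell^{-2}\quad\text{for all }\ell\le\ell_0,\tag{15}$$

and put $\psi(L)=\int_0^L\varphi\,dz$. Then

$$G(L)\ge e^{-L/\lambda}\,\frac{\psi(L)}{1+\psi(L)}.\tag{16}$$

Only the mean loss enters this bound.

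*Proof.* First take $w$ smooth, non-negative and non-decreasing. Let $V=\varphi(z)\ell+\psi(z)$. A loss cannot increase $w$, and $V\ge0$, so

$$\mathcal G(Vw)\le w\,\mathcal GV=-w\,\varphi\,b\,\ell .$$

For $F=Vw$, the relation $\psi'=\varphi$ and (15) then give

$$\partial_zF+\mathcal GF-\frac F\ell\le w\Big[\ell(\varphi'-b\varphi)-\frac\psi\ell\Big]\le\frac w\ell .$$

Integrate (7) from $0$ to $L$. Since $F$ vanishes at $z=0$ and $V\ge\psi$, (3) gives

$$\psi(L)\,\big\langle e^{-H(L)}w(\ell_L)\big\rangle\le\langle w(\ell_T);T\le L\rangle .$$

A tau that survives to $L$ decays with $\ell_T\le\ell_L$. Hence

$$\psi(L)\,\langle w(\ell_T);T>L\rangle\le\langle w(\ell_T);T\le L\rangle .$$

This inequality extends to step functions by bounded pointwise limits, and to all bounded non-decreasing $w\ge0$ by superposition. The events with $T\le L$ thus carry at least the fraction $\psi/(1+\psi)$ of $\langle w(\ell_T)\rangle$. On these events $a(T)\ge e^{-L/\lambda}$, and (16) follows from (5). ∎

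Assume now only that $b\ge\bar b$ and $\ell_0\le\ell_m$, and write $s_m=\ln(\ell_m/\ell_c)$. Condition (15) is met by solving

$$\varphi'=\min_{\ell\le\ell_m}\big[b_1\varphi\ln(\ell/\ell_c)+\ell^{-2}\big].$$

The minimum lies at the smaller of $\ell_m$ and $\sqrt{2/(b_1\varphi)}$, so the solution has two stages. In the first,

$$\varphi=\frac{e^{b_1s_mz}-1}{b_1s_m\ell_m^2}\qquad\text{for } z\le z_1=\frac{\ln(1+2s_m)}{b_1s_m}.$$

In the second, write $\varphi=2e^{1-t}/(b_1\ell_c^2)$. The equation becomes $t'=-b_1t/2$, so

$$t(z)=(1+2s_m)\,e^{-b_1(z-z_1)/2}.$$

Keeping only the second stage in the integral of $\varphi$ gives

$$\psi(L)\ge4eK^2\big[\mathrm E_1(t(L))-\mathrm E_1(1+2s_m)\big].\tag{17}$$

For $\ell_m=3920$ km, one finds $z_1=7.40$ km, $t(60\ \mathrm{km})=6.609$ and $\mathrm E_1(6.609)=1.80\times10^{-4}$. Thus $\psi(60\ \mathrm{km})>14.7$, and

$$\boxed{G(60\ \mathrm{km})\ge0.936\,e^{-60\,\mathrm{km}/\lambda}\ge0.46}\tag{18}$$

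for all $E_\nu\le10^{20}$ eV and **every loss law whose mean is at least (2)**.

Table 2 collects the results. Its 10 km row uses $G\le1-S(10)$. Its 30 km row uses (14) at $10^{20}$ eV and $G\ge e^{-L/\lambda}[1-S(L)]$ at lower energies. A thin mountain is adequate up to $10^{17}$ eV, but its guarantee falls quickly above that energy.

| $E_\nu$ (eV) | $10^{16}$ | $10^{17}$ | $10^{18}$ | $10^{19}$ | $10^{20}$ |
|---|---|---|---|---|---|
| $\lambda$ (km) | 2284 | 1002 | 439 | 193 | 84.5 |
| $L\le10$ km, continuous losses: $G$ at most | 1 | 0.99 | 0.52 | 0.12 | 0.023 |
| $L=30$ km, continuous losses: $G$ at least | 0.98 | 0.97 | 0.93 | 0.84 | 0.70 |
| $L=60$ km, any fluctuations: $G$ at least | 0.91 | 0.88 | 0.81 | 0.68 | 0.46 |

*Table 2: Guaranteed fraction of the ceiling.*

### 5.3 Decay of the tau lepton: a limit for any site

Suppose that $b(\ell)\ge b_->0$. Then, for every initial energy and every loss law,

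$$\big\langle e^{-x/\ell_T}\big\rangle\le\frac{1+c}{1+b_-x},\qquad c=\Big(\frac p{1+p}\Big)^2\exp\Big[-2-\frac1{p(1+p)}\Big]<e^{-2},\tag{19}$$

where $p>0$ solves $p(1+2p)/(1+p)=b_-x$. For each $x>0$, the constant $c$ cannot be reduced.

*Proof.* Put $f=e^{-x/\ell}$ and $q=b_-\ell^2$. If $F$ is concave and increasing, (1) gives $-\ell\,\mathcal GF\ge qF'$. If moreover $F+qF'\ge f$, the sum rule (8) gives

$$\langle f(\ell_T)\rangle\le F(\ell_0)\le F(\infty).$$

It remains to construct such an $F$.

Let $\alpha$ be the maximum of $f/(\ell+q)$, reached at $\ell_*$. With $p=b_-\ell_*$, stationarity reads $x/\ell_*=(1+2p)/(1+p)$. This is the stated equation for $p$, and it shows that $\ell_*>x/2$.

Below $\ell_*$, set $F=\alpha\ell$, so that $F+qF'\ge f$. Above $\ell_*$, continue $F$ as the solution of $F+qF'=f$:

$$F(\ell)=\frac{e^{-x/\ell}+c\,e^{1/(b_-\ell)}}{1+b_-x}.$$

The matching condition $F(\ell_*)=\alpha\ell_*=f(\ell_*)/(1+p)$ gives the value of $c$ in (19). It also gives $F'(\ell_*)=\alpha$, so $F'$ is continuous.

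Above $\ell_*$, two differentiations give

$$qF''+(q'+1)F'=f',\qquad qF'''+(2q'+1)F''=f''-2b_-F'.$$

The first is a linear equation for $F'$ with a positive source and a positive initial value, so $F'>0$. Together with the stationarity condition $f'=\alpha(1+q')$ at $\ell_*$, it also gives $F''(\ell_*)=0$. The second is a linear equation for $F''$. Its source is negative, because $f''<0$ for $\ell>x/2$. Hence $F''\le0$, and $F(\infty)=(1+c)/(1+b_-x)$ proves the bound.

For sharpness, take continuous losses at the rate $b_-$ above $\ell_*$. At and below $\ell_*$, take collisions with $v\to1$ and the same mean loss. A tau at $\ell_*$ decays before colliding with probability $1/(1+p)$. Therefore $\langle f(\ell_T)\rangle\to F(\ell_0)$, which tends to $F(\infty)$ as $\ell_0\to\infty$. ∎

To apply (19) to an array, define its peak efficiency and its trigger length by

$$B=\sup_{\ell,r}\varepsilon(\ell,r),\qquad \Delta=\frac1B\int_0^\infty\sup_\ell\varepsilon(\ell,r)\,dr .$$

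Let $\beta_-=b_-/\rho$ be the smallest mean loss coefficient above the energy threshold of the array. Losses below the threshold do not affect the yield, so they may be redefined to satisfy $b\ge b_-$.

Insert (19) into (6). Since $1/(1+b_-x)$ decreases, the integral over $x$ is largest when the efficiency equals $B$ on $0\le x\le\Delta$. Hence

$$\boxed{Y\le(1+e^{-2})\,B\,\frac{N_A\sigma_{CC}}{\beta_-}\,\ln(1+\rho\beta_-\Delta).}\tag{20}$$

This holds for every relief, valley width, neutrino energy and loss law. The array need not be monotone.

The limit is accurate up to the factor $1+e^{-2}\simeq1.14$. For continuous losses at the constant rate $b_-$, (8) with $F=f$ gives

$$\langle e^{-x/\ell_T}\rangle=\frac{e^{-x/\ell_0}}{1+b_-x},$$

as also follows from the exit spectrum of [2]. Take a thick mountain and an array that records the first $\Delta$ kilometres of the valley with efficiency $B$. Its yield approaches (20) without the factor $1+e^{-2}$, in the limit of high energy and weak neutrino absorption.

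As an example, (2) gives $b_-=0.123\ \mathrm{km^{-1}}$ for a threshold of $10^{17}$ eV. Then $Y/(B\kappa)$ is below 5.8 km for $\Delta=7$ km, and below 21 km for $\Delta=70$ km. An effective area is an integral of $Y$ over parallel lines of flight, so (20) also bounds it, line by line, for a three-dimensional terrain.

### 5.4 Air shower of the tau lepton: the best valley

Differentiating (5) gives

$$\frac{\partial w}{\partial W}=\varepsilon(\ell,W)-\frac w\ell .\tag{21}$$

Suppose that $\varepsilon(\ell,r)\le\varepsilon(\ell,W)$ for all $r\le W$. Then $w/\ell\le\varepsilon(\ell,W)(1-e^{-W/\ell})$, and so

$$\frac{\partial w}{\partial W}\ge\varepsilon(\ell,W)\,e^{-W/\ell}.$$

The contribution of each tau energy therefore keeps growing until its efficiency has begun to fall. For an efficiency that peaks smoothly at the shower maximum, a valley ending at that distance is too narrow.

Now suppose that, at each energy, $\varepsilon(\ell,r)$ takes its largest value $\eta(\ell)$ throughout a plateau $r_1\le r\le r_2$. Suppose also that $\int\varepsilon(\ell,r)\,dr\le\eta(\ell)\Delta'$, where $\Delta'\ge r_2-r_1$ allows for the edges of the plateau. Writing $w_W$ to show the valley width,

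$$w_{r_2}(\ell)\ge\eta\int_0^{r_2-r_1}e^{-x/\ell}dx\ \ge\ \frac{r_2-r_1}{\Delta'}\,\eta\int_0^{\Delta'}e^{-x/\ell}dx\ \ge\ \frac{r_2-r_1}{\Delta'}\,w_W(\ell)$$

for every $W$. The last two steps use only the fact that $e^{-x/\ell}$ decreases. For a monotone array, (6) then gives

$$\boxed{Y(L,r_2)\ \ge\ G(L)\,\frac{r_2-r_1}{\Delta'}\ \sup_{\text{reliefs},\,W}Y.}\tag{22}$$

For a sharp trigger range, $\Delta'=r_2-r_1$. The width $W=r_2$ is then exactly optimal for all energies, mountains and loss laws at once. The 9 km of [6] is recovered when the trigger range ends at 9 km.

## Conclusions and perspectives

This study compared a single mountain-valley site with every possible relief along a line of flight.

With continuous losses, the mountain width with the best guarantee between $10^{16}$ and $10^{20}$ eV lies between 28 and 30 km. A 30 km mountain reaches at least 70% of the ceiling throughout this range. At $10^{20}$ eV it gives more than nine times the decays of a 5 to 10 km mountain in the same 9 km valley. With arbitrary fluctuations, a 60 km mountain guarantees 46%. The valley should end at the far edge of the trigger plateau, and no site can exceed the logarithmic limit (20).

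The results have three limitations:

- The numerical values depend on the cross sections and mean losses of [6, 8]. The 70% and the factor of nine are proved for continuous losses only, and the 46% is not claimed to be optimal.
- Neutrinos that scatter or regenerate before converting are not counted. They can only add events, so the lower bounds on absolute yields remain valid. The ceilings and ratios refer to single conversions.
- The distance $r_2$ is a property of the array, and must come from shower simulation or calibration.

Including regeneration in the ceiling, and tightening (18) with higher moments of the loss spectrum, are the natural next steps.
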